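# Bent functions that are linear on almost all members of a spread

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdukhalikov proved that bent functions in $2m$ variables which are linear on all $q+1$ members of a spread, $q=2^m$, correspond to line ovals. We obtain the same conclusion, for every spread, with no hypothesis on $(1-o(1))\sqrt q$ of the members. This is asymptotically best possible: for every even $m$, the statement fails with $\sqrt q$ exceptions. We also determine all Niho bent functions in the completed Maiorana–McFarland class.

## 1. Known and new results

Let $m\ge2$ and $q=2^m$. Let $V$ be an $\mathbb F_2$-space of dimension $2m$, with dual $V^*$, and put $\chi_b(x)=(-1)^{b(x)}$. A function $f:V\to\mathbb F_2$ is *bent* if
$$\sum_x(-1)^{f(x)}\chi_b(x)=q(-1)^{\tilde f(b)}\qquad(b\in V^*)$$
for some Boolean function $\tilde f$, its *dual*. Then $\tilde f$ is bent, and both functions have degree at most $m$ [14]. We normalise $f(0)=0$. The set $E_f=\tilde f^{-1}(0)$ is a $(q^2,\,q(q+1)/2,\,q(q+2)/4)$ difference set, and every such difference set in $V^*$ arises in this way [9].

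A *spread* $\Sigma$ is a set of $q+1$ subspaces of dimension $m$ that meet pairwise in $0$. The cosets of the annihilators $S^\perp$, $S\in\Sigma$, are the lines of a translation plane $\mathcal A$ on $V^*$. A *line oval* consists of one line in each direction, such that every point lies on $0$ or $2$ of these lines. If $f$ is linear on $S$, then $L_S=\{b: b|_S=f|_S\}$ is a line of $\mathcal A$.

**Theorem A** (Abdukhalikov [1, Theorems 3.1, 4.3 and 4.6]). *Suppose $f$ is linear on every member of $\Sigma$. Then $f$ is bent if and only if the lines $L_S$ form a line oval, and in that case $E_f=\bigcup_S L_S$. Every line oval of $\mathcal A$ arises in this way.*

This builds on [6, 7, 9, 10], and later work [2, 8] studies equivalence of the resulting functions. To my knowledge, all previous versions of the correspondence prescribe the behaviour of $f$ on every member of the spread. Our main theorem weakens this hypothesis.

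**Theorem 1.** *Let $\Sigma$ be any spread and let $f$ be bent with $f(0)=0$. Let $s$ be the number of members of $\Sigma$ on which $f$ is not linear. Suppose that one of the following holds:*

* *(a) $(s-1)(2s+1)<q$, which is the case if $s\le\sqrt{q/2}$;*
* *(b) $s^2\le(1-4m^{-1/3})\,q$;*
* *(c) $\Sigma$ is Desarguesian and $s\le\sqrt q-1$.*

*Then $s=0$. Hence $E_f$ is the point set of a line oval.*

**Proposition 2.** *For every even $m$ there are a spread and a bent function with $s=\sqrt q$.*

So for even $m$, the least positive value of $s$ over all spreads is $(1-o(1))\sqrt q$. It is exactly $\sqrt q$ for $m=2,4$. I do not determine the exact value in general, and I do not claim sharpness for odd $m$ or for the Desarguesian spread.

Theorem 1 has a geometric form, which is a converse to Kantor's construction of difference sets from line ovals [10].

**Corollary 3.** *Suppose a $(q^2,\,q(q+1)/2,\,q(q+2)/4)$ difference set in $V^*$ contains a line of $\mathcal A$ in all but $s$ directions, where $s$ satisfies (a), (b) or (c). Then it is the point set of a line oval.*

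Our second theorem concerns *Niho bent functions*. These are the bent functions on $F^2$, $F=\mathbb F_q$, that are linear on every one-dimensional $F$-subspace.

Write $D_af(v)=f(v+a)+f(v)$. The *linearity index* $\operatorname{ind}f$ is the largest dimension of an $\mathbb F_2$-subspace $W$ with $D_aD_bf=0$ for all $a,b\in W$. A bent function lies in the completed Maiorana–McFarland class $\mathcal M^\#$ if and only if $\operatorname{ind}f=m$ [9].

Membership was previously decided for particular families. The functions in (i) below lie in $\mathcal M^\#$, and two binomial families were shown to lie outside it [5, 6]; see the recent survey [12]. We decide it for all Niho bent functions, even though the corresponding ovals have not been classified. Let $\operatorname{tr}$ be the absolute trace of $F$.

**Theorem 4.** *Let $m\ge3$, let $p$ be the least prime factor of $m$, and let $f$ be a Niho bent function. Exactly one of the following holds.*

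* *(i) After an $F$-linear change of coordinates and the addition of a linear function, $f=\operatorname{tr}(x^{q-2^n}y^{2^n})$ with $0<n<m$ and $\gcd(n,m)=1$. In this case $f\in\mathcal M^\#$.*
* *(ii) $\operatorname{ind}f\le\max(2,m/p)$. In particular, $f\notin\mathcal M^\#$.*

The functions in (i) come from translation ovals. Thus every Niho bent function of a non-translation hyperoval lies outside $\mathcal M^\#$.

The proof of Theorem 1 borrows two ideas from linearity testing: self-correction [4] and the sum of cubes of Fourier coefficients [3]. Part (c) uses a stability theorem of Szőnyi and Weiner [15].

## 2. An integrality argument

Let $f$ be bent with $f(0)=0$, and put $h=(-1)^f$ and $E=E_f$. For $S\in\Sigma$ define
$$u_S(b)=\frac1q\sum_{x\in S}h(x)\chi_b(x).$$
This depends only on $c=b|_S\in S^*$, and we also write it as $u_S(c)$. These numbers are the Fourier coefficients of $h|_S$, so $\sum_c u_S(c)=\sum_c u_S(c)^2=1$.

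The spread covers $0$ exactly $q+1$ times and every other vector once. Hence
$$\sum_{S\in\Sigma}u_S=1+(-1)^{\tilde f}=2\cdot 1_E. \tag{1}$$
For $S'\ne S$, restriction maps each line $b+S^\perp$ bijectively onto $(S')^*$. Therefore
$$\sum_{b'\in b+S^\perp}u_{S'}(b')=1. \tag{2}$$
Summing (1) over this line gives $2|E\cap(b+S^\perp)|=q\,u_S(b)+q$. Consequently
$$b+S^\perp\subseteq E\iff f|_S=b|_S. \tag{3}$$
In particular, Corollary 3 follows from Theorem 1.

Now suppose $s\ge1$, and let $S_1,\dots,S_s$ be the members on which $f$ is not linear. Call these members and their directions *bad*, and the others *good*. Put
$$u_j=u_{S_j},\qquad \phi=\sum_{j=1}^s u_j,\qquad e=\phi^2-\phi,\qquad \sigma=\frac{s(s-1)}q .$$
For good $S$, the function $u_S$ is the indicator of $L_S$. So (1) gives
$$\phi=2\cdot1_E-N, \tag{4}$$
where $N(b)$ counts the lines $L_S$, $S$ good, through $b$. Thus **$\phi$ is integer-valued, $\phi\le2$, and $e\ge0$.**

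For a function $g$ on $V^*$, put $\hat g(x)=\sum_b g(b)\chi_b(x)$. For $x\in S_j$, define the autocorrelation
$$R_j(x)=\frac1q\sum_{y\in S_j}h(y)h(x+y)=\sum_c u_j(c)^2\chi_c(x).$$

**Lemma 5.** *We have $\sum_b\phi(b)=sq$ and $\sum_b e(b)=s(s-1)$. For every $x\in S_j$,*
$$h(x)R_j(x)\ \ge\ 1-\sigma+\frac{h(x)\hat e(x)}q\ \ge\ 1-2\sigma. \tag{5}$$

*Proof.* Orthogonality of characters gives
$$\hat u_i=q\,h\,1_{S_i},\qquad \widehat{u_iu_k}(x)=\sum_{\substack{y\in S_i,\ z\in S_k\\ y+z=x}}h(y)h(z).$$
For $i\ne k$ the last sum has exactly one term, because $V=S_i\oplus S_k$. Taking $x=0$ gives $\sum\phi=sq$ and $\sum\phi^2=sq+s(s-1)$.

For $0\ne x\in S_j$ we obtain
$$\hat e(x)=qR_j(x)-qh(x)+\bigl(\text{a sum of }s(s-1)\text{ signs}\bigr).$$
Multiplying by $h(x)/q$ proves the first inequality in (5). At $x=0$ it is an equality. The second inequality holds because $e\ge0$ implies $|\hat e(x)|\le\hat e(0)=\sigma q$. ∎

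**Lemma 6.** *We have $u_j(c)\le\sigma$ for all $j$ and all $c\in S_j^*$.*

*Proof.* The functions $h$ and $\chi_c$ differ on a proportion $\rho=(1-u_j(c))/2$ of $S_j$. Since $S_j$ is bad, some $x\in S_j$ has $h(x)=-\chi_c(x)$. For all but a proportion at most $2\rho$ of the $y\in S_j$, we have $h(y)h(x+y)=\chi_c(x)=-h(x)$. Hence
$$h(x)R_j(x)\le-1+4\rho=1-2u_j(c).$$
Now compare with (5). ∎

**Lemma 7.** *If $s^2\le q$, then $\phi\ge-1$. Consequently $e=2\cdot1_Z$ for a set $Z$ of size $s(s-1)/2$.*

*Proof.* By (2),
$$\sum_{b'\in b+S_j^\perp}\phi(b')=q\,u_j(b)+s-1. \tag{6}$$
Sum this over $j$. The $s$ lines meet pairwise only in $b$. Also $\phi\ge-e/2$, since $\phi(\phi+1)\ge0$. Therefore
$$q\phi(b)+s(s-1)\ \ge\ s\phi(b)-\tfrac12 s(s-1).$$
We have $q-s>0$ and $q-s\ge s(s-1)$, so $\phi(b)\ge-3/2$. Thus $\phi$ takes values in $\{-1,0,1,2\}$, and $e$ takes values in $\{0,2\}$. Lemma 5 gives $|Z|$. ∎

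## 3. Proof of Theorem 1

Suppose that $s\ge1$. Each of (a), (b), (c) implies $s^2\le q$, so Lemma 7 applies. Below, $\mathbb E$ and the $L^2$-norm $\|\cdot\|$ refer to the uniform probability measure on $S_j$.

### Part (a)

By Lemma 6,
$$\mathbb E[hR_j]=\sum_c u_j(c)^3\le\sigma.$$
Also $\mathbb E[h\hat e]=\sum_b e(b)u_j(b)$. Average the first inequality of (5) over $x\in S_j$ and then over $j$. Using $\phi\ge-1$, we get
$$\sigma\ \ge\ 1-\sigma+\frac1{sq}\sum_b e(b)\phi(b)\ \ge\ 1-\sigma-\frac{s-1}q .$$
This says $q\le(s-1)(2s+1)$, contradicting (a).

### Part (b)

Put $\theta=4m^{-1/3}$, so that $\sigma\le1-\theta$. If $\theta\ge1/2$, then (a) holds. So assume $\theta<1/2$, and put
$$\delta=q^{-1/4}=2^{-16/\theta^3}.$$
We shall find a coefficient $u_j(c)>1-\theta$, contradicting Lemma 6.

**Step 1: a direction in which $Z$ is spread out.** Let $z_{j,c}$ be the number of points of $Z$ on the line $\{b:b|_{S_j}=c\}$. Two distinct points lie on at most one of these lines. Hence
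$$\sum_{j,c}z_{j,c}^2\le s|Z|+|Z|(|Z|-1)=\frac{s(s-1)^2(s+2)}4\le\frac{s^4}4 .$$
Fix $j$ with $\sum_c z_{j,c}^2\le s^3/4\le q^{3/2}/4$. Write $u=u_j$ and $R=R_j$, and let $\eta$ be the restriction of $\hat e/q$ to $S_j$.

Since $\eta=\sum_c(2z_{j,c}/q)\chi_c$, Parseval's identity and (5) give
$$\|\eta\|\le\delta,\qquad hR\ge\theta-|\eta|. \tag{7}$$
Since $\phi\ge-1_Z$, equation (6) gives $qu(c)+s-1\ge-z_{j,c}\ge-q^{3/4}/2$. Hence
$$u(c)\ge-\delta/2-\delta^2\ge-\delta\qquad\text{for all }c. \tag{8}$$

**Step 2: the spectrum is concentrated on a small subspace.** Put $\lambda=(\theta^3/10)^{1/2}$, so $\lambda<1/8$. Let $\Lambda\le S_j^*$ be the span of those $c$ with $|u(c)|>\lambda$. There are at most $\lambda^{-2}$ such $c$, so $|\Lambda|\le2^{10/\theta^3}$. The inequality $2^{-t}\le1/t$ for $t>0$ gives
$$\delta\le\frac{\theta^3}{16}=\frac58\lambda^2<\frac\lambda{10},\qquad \delta|\Lambda|\le2^{-6/\theta^3}\le\frac{\theta^3}6<\frac\theta4. \tag{9}$$

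Put $R_\Lambda=\sum_{c\in\Lambda}u(c)^2\chi_c$. Then
$$\|R-R_\Lambda\|^2=\sum_{c\notin\Lambda}u(c)^4\le\lambda^2.$$
Define $g=1$ where $R_\Lambda\ge0$, and $g=-1$ elsewhere. The function $g$ is constant on the cosets of $\Lambda^\perp\le S_j$, so its Fourier coefficients vanish outside $\Lambda$.

At a point where $h\ne g$ we have $hR_\Lambda\le0$. By (7), such a point satisfies $|R-R_\Lambda|+|\eta|\ge\theta$. By Chebyshev's inequality and (9), the proportion of these points is at most
$$\frac{(\lambda+\delta)^2}{\theta^2}\le0.121\,\theta<\frac\theta8.$$
Therefore $\sum_{c\notin\Lambda}u(c)^2\le\|h-g\|^2\le\theta/2$, and so
$$\sum_{c\in\Lambda}u(c)^2\ge1-\theta/2. \tag{10}$$

**Step 3: one coefficient is large.** The sum $\sum_{c\in\Lambda}u(c)$ is the mean of $h$ on $\Lambda^\perp$, so it is at most $1$. By (8), $|u(c)|\le u(c)+2\delta$. Hence (9) gives
$$\sum_{c\in\Lambda}|u(c)|\le1+2\delta|\Lambda|<1+\theta/2.$$
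Together with (10), this yields a $c$ with
$$|u(c)|\ge\frac{1-\theta/2}{1+\theta/2}>1-\theta.$$
Since $1-\theta>\delta$, inequality (8) forces $u(c)>0$. Thus $u(c)>1-\theta\ge\sigma$, contradicting Lemma 6.

### Part (c)

For $q=4,8,16,32$, condition (c) means $s\le1,1,3,4$ respectively, and (a) applies. Let $q\ge64$ and $t=\lfloor\sqrt q\rfloor$. We use [15, Theorem 1.2] in dual form:

> If exactly $D<(t+1)(q+1-t)$ points of $PG(2,q)$ lie on an odd number of lines of a set $\mathcal L$, then one can add or delete a total of $\lceil D/(q+1)\rceil$ lines so that every point lies on an even number of lines.

Let $\mathcal L$ consist of the line at infinity and the lines $L_S$ with $S$ good. There are $s$ odd points at infinity. By (4), an affine point is odd exactly when $\phi$ is odd there. Hence
$$D\le s+\sum_b\phi(b)^2=sq+s^2<(s+1)q\le tq<(t+1)(q+1-t).$$
So at most $s+1$ changes make every point even.

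The line at infinity is not deleted, since that would force a change in each of the $q+1-s>s+1$ good directions. Each bad direction therefore receives an odd number of changes, and each good direction an even number. Thus exactly one line is added in each bad direction, and nothing else changes.

We now have one affine line in each direction. Each of them meets the other $q$ lines once, and each of its $q$ points lies on another one of the lines. So they form a line oval.

By Theorem A, the point set $E_0$ of this line oval is the zero set of a bent function, and $|E_0|=|E|$. By (3), a point of $E_0\setminus E$ lies on two added lines. Hence $|E\triangle E_0|\le s(s-1)<q$. Distinct Boolean functions of degree at most $m$ in $2m$ variables differ in at least $q$ points, so $E=E_0$. Now (3) gives $s=0$, a contradiction. ∎

## 4. Proof of Proposition 2

Let $Q=\sqrt q$ and $F_0=\mathbb F_Q\subset F$. The Hall spread of $F^2$ consists of

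* the $q-Q$ subspaces $F\cdot(1,t)$ with $t\in F\setminus F_0$;
* the $Q+1$ subspaces $\mu F_0^2$ with $\mu\in F^\times/F_0^\times$.

The subspaces of the second kind partition the nonzero vectors whose slope lies in $F_0\cup\{\infty\}$, so this is a spread.

The function $f(x,y)=\operatorname{tr}(xy)$ is bent. On $F\cdot(1,t)$ it equals $\operatorname{tr}(tx^2)$, which is linear. For $x,y\in F_0$,
$$f(\mu x,\mu y)=\operatorname{tr}_{F_0/\mathbb F_2}\bigl((\mu+\mu^Q)^2xy\bigr).$$
This is zero if $\mu\in F_0$, and is a nondegenerate quadratic form otherwise. Hence $s=Q$. ∎

The same subspace replacement underlies Kantor's maximal symplectic partial spreads [11, Theorem 3.1].

## 5. Proof of Theorem 4

### Polynomial form

Let $f$ be a Niho bent function. There is a unique $H:F^2\to F$ with $f(\lambda v)=\operatorname{tr}(\lambda H(v))$ for all $\lambda\in F$, and it satisfies $H(\lambda v)=\lambda H(v)$. The monomials of its reduced polynomial therefore have total degree $1$ or $q$. So in any $F$-coordinate system, up to a linear function,
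$$f(x,y)=\operatorname{tr}\Bigl(\sum_{k=1}^{q-1}A_kx^{q-k}y^k\Bigr). \tag{11}$$
For $x\ne0$ this equals $\operatorname{tr}(xG(y/x))$, where $G(t)=\sum_k A_kt^k$.

For $i\in\mathbb Z/m$, put $x_i=x^{2^i}$, $y_i=y^{2^i}$ and $v_i=(x_i,y_i)$. Every function $F^2\to F$ is uniquely a polynomial of degree at most one in each of these $2m$ variables. Its total degree in them is its algebraic degree.

If $2^\nu$ exactly divides $k$, then
$$x^{q-k}y^k=x_\nu y_\nu z_{\nu+1}\cdots z_{m-1},\qquad z_i\in\{x_i,y_i\}. \tag{12}$$
The trace adds the cyclic shifts of these monomials. No cancellation occurs, because the degree determines $\nu$, and the doubled index then determines the shift. Since $\deg f\le m$, we get $A_k=0$ for odd $k$.

Suppose first that $G$ is additive in some coordinate system. Bentness means that $G$ is a permutation and that $G(t)+bt$ is two-to-one for every $b\ne0$ [6]. Hence $G(t)/t$ permutes $F^\times$. Payne's theorem [13] states that such an additive permutation has the form $At^{2^n}$ with $\gcd(n,m)=1$. Rescaling $y$ gives the function in (i). It is linear in $y$, so it lies in $\mathcal M^\#$.

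From now on assume that $G$ is not additive in any coordinate system. Let $W$ be an $\mathbb F_2$-subspace with $\dim W\ge3$ and $D_aD_bf=0$ for all $a,b\in W$. We show that $\dim W\le m/p$.

### Step 1: $W$ lies in a one-dimensional $F$-subspace

Write $\deg f=r+2$. Then $1\le r\le m-2$, since $r=0$ would give $G=At^{q/2}$. By (12), the top homogeneous part of $f$ is
$$\omega=\sum_{j\in\mathbb Z/m}x_jy_j\,P_j(v_{j+1},\dots,v_{j+r}),$$
where each $P_j$ is a nonzero $F$-multilinear form on $(F^2)^r$.

For $a\in F^2$, let $a_i$ be its coordinatewise $2^i$-th power. Translation by $a$ replaces each $v_i$ by $v_i+a_i$. Let $\partial_a$ be the formal derivative in the direction $(a_i)_i$. The degree $r$ part of $D_aD_bf$ is $\partial_a\partial_b\omega$. So this polynomial vanishes identically for $a,b\in W$.

Collect its monomials that contain exactly one variable from each of $v_1,\dots,v_r$. The $j$-th summand can contribute only if the cyclic interval $[j,j+r]$ contains $[1,r]$. Since $r+1<m$, this forces $j=0$ or $j=1$. We obtain the formal identity
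$$\begin{aligned}\det(a,b)\,P_0(v_1,\dots,v_r)={}&\det(a_1,v_1)\,P_1(v_2,\dots,v_r,b_{r+1})\\&+\det(b_1,v_1)\,P_1(v_2,\dots,v_r,a_{r+1}).\end{aligned}$$
Substitute $v_1=a_1$ and put $\Delta=\det(a,b)$. This gives
$$\Delta\,P_0(a_1,v_2,\dots,v_r)=\Delta^2\,P_1(v_2,\dots,v_r,a_{r+1}). \tag{13}$$

The set $K=\{a\in F^2:P_0(a_1,\cdot,\dots,\cdot)=0\}$ is a proper $F$-subspace. For fixed $a\in W\setminus K$, equation (13) shows that the additive map $b\mapsto\det(a,b)$ takes at most one nonzero value on $W$. So $W\cap Fa$ has index at most $2$ in $W$.

Suppose that $W$ spans $F^2$ over $F$. Then $W\not\subseteq K$, so $W\setminus K$ generates $W$. It therefore contains two $F$-independent vectors $a,a'$. The subgroups $W\cap Fa$ and $W\cap Fa'$ have index at most $2$ and meet trivially. Thus $|W|\le4$, a contradiction.

### Step 2: $W$ lies in a multiple of a proper subfield

Choose coordinates so that $W=\{0\}\times U$, and take (11) in these coordinates. Expand
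$$G(t+z)=\sum_k g_k(t)z^k.$$
By Lucas' theorem, $g_k\ne0$ exactly when the binary ones of $k$ are among those of some exponent occurring in $G$.

Let $\mathcal K$ be the set of $k$ of binary weight at least $2$ with $g_k\ne0$. It is nonempty because $G$ is not additive, and its elements are even. Let $i\ge1$ be the lowest position of a binary one in any element of $\mathcal K$. Then $k_0=2^i+2^j\in\mathcal K$ for some $j$ with $i<j<m$. Fix $t\in F$ with $g_{k_0}(t)\ne0$.

For $\alpha,\beta\in U$ put $c_k=\alpha^k+\beta^k+(\alpha+\beta)^k$. Evaluating $D_{(0,\alpha)}D_{(0,\beta)}f$ at $(1/w,\,t/w)$ gives
$$\operatorname{tr}\Bigl(\sum_{k\in\mathcal K}g_k(t)\,c_k\,w^{k-1}\Bigr)=0\qquad(w\in F^\times). \tag{14}$$

We extract the coefficient of $w^{k_0-1}$, with exponents taken modulo $q-1$. Suppose that $2^l(k-1)\equiv k_0-1$, where $k\in\mathcal K$ and $0\le l<m$. The ones of $k_0-1$ are in the positions $I=\{0,\dots,i-1,j\}$. The number $k-1$ has ones in positions $0,\dots,i-1$. Hence $l,\dots,l+i-1$ all lie in $I$ modulo $m$. Since $i\notin I$, we have $l=0$ or $l=j$. There are three cases.

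* If $l=0$, then $k=k_0$.
* If $l=j=m-1$, then $k=2^{i+1}$, which is not in $\mathcal K$.
* If $l=j<m-1$, then $j+1\notin I$ forces $i=1$, and $k=2+2^{m-j}$.

So (14) gives a constant $\gamma\in F$, which is zero unless $i=1$, such that
$$\alpha^{2^i}\beta^{2^j}+\alpha^{2^j}\beta^{2^i}=\gamma\,\bigl(\alpha\beta^{2^{j+1}}+\alpha^{2^{j+1}}\beta\bigr)\qquad(\alpha,\beta\in U). \tag{15}$$

If $\gamma=0$, then every ratio of nonzero elements of $U$ is fixed by $z\mapsto z^{2^{j-i}}$.

Suppose $\gamma\ne0$, so that $i=1$. In the $F$-space $\operatorname{Hom}_{\mathbb F_2}(U,F)$, define $\xi_l(\alpha)=\alpha^{2^l}$. The maps $\xi_0,\xi_1,\xi_2$ are linearly independent, because $|U|\ge8$ and a nonzero polynomial of degree at most $4$ has at most $4$ roots. Equation (15) reads
$$\xi_1\wedge\xi_j=\gamma\,\xi_0\wedge\xi_{j+1}.$$
Wedging with $\xi_0$ and with $\xi_1$ shows that $\xi_j$ and $\xi_{j+1}$ lie in $\langle\xi_0,\xi_1\rangle$. Write $\xi_j=\mu\xi_0+\mu'\xi_1$. Squaring gives $\xi_{j+1}=\mu^2\xi_1+\mu'^2\xi_2$, so $\mu'=0$. Thus every ratio of nonzero elements of $U$ is fixed by $z\mapsto z^{2^j}$.

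In both cases $U$ lies in a multiple of a proper subfield of $F$, so $\dim W\le m/p$. This proves (ii). Cases (i) and (ii) exclude each other because $\max(2,m/p)<m$. ∎
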